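# A short proof of the structure theorem for disjointness preservers of rectangular matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tsai, Wang and Wong proved that a linear disjointness preserver between spaces of real or complex rectangular matrices is, up to unitary equivalence, a direct sum of positive multiples of $A$ and $A^t$ and a zero block. They asked for a short and conceptual proof. We give one, by showing that a single pair of singular vectors of $\Phi(E_{11})$ generates a whole direct summand. The proof uses only elementary linear algebra and treats both fields and all sizes at once. It also extends to finite-rank operators between arbitrary Hilbert spaces.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $M_{m,n}$ be the space of $m\times n$ matrices over $\mathbb F$. Two matrices $A,B\in M_{m,n}$ are *disjoint* if $A^*B=0$ and $AB^*=0$.

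**Theorem 1** (Li, Tsai, Wang and Wong [1, Theorem 2.1 and Remark (3) after it]). *Let $m,n\ge2$. For a linear map $\Phi:M_{m,n}\to M_{r,s}$, the following are equivalent.*

(a) *$\Phi$ sends disjoint pairs to disjoint pairs.*

(b) *$\Phi$ sends disjoint pairs of rank-one matrices to disjoint pairs.*

(c) *There are unitary matrices $U,V$ (orthogonal if $\mathbb F=\mathbb R$) and possibly vacuous diagonal matrices $Q_1,Q_2$ with positive diagonal entries such that*

$$
\Phi(A)=U\begin{pmatrix}A\otimes Q_1&0&0\\0&A^t\otimes Q_2&0\\0&0&0\end{pmatrix}V
\qquad\text{for all }A\in M_{m,n}. \tag{1}
$$

The assumption $m,n\ge 2$ is also made in [1], in Remark (1) after the theorem, and it is needed. If exactly one of $m,n$ equals $1$, then no two nonzero matrices are disjoint. Every linear map then satisfies (a), whereas a map of the form (1) is zero or injective. For $m=n=1$, the form (1) is just the singular value decomposition of $\Phi(1)$.

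### Previous work

The only earlier proof of Theorem 1 in full generality that I know is the original one. It has four stages:

1. an analysis of the domain $M_{2,2}$ through twenty block equations [1, Lemma 2.3];
2. an induction on $n$ for square domains [1, Lemma 2.4];
3. a further block computation to adjoin a column [1, Lemma 2.5];
4. an induction on $n-m$.

The authors comment: "Our proof is computational and long. It would be nice to have some short and conceptual proofs."

As they note, the complex square case also follows from $C^*$-algebra theory. Burgos, Fernández-Polo, Garcés, Martínez Moreno and Peralta [3], extending work of Wolff [2], showed that bounded disjointness preservers of $C^*$-algebras are weighted Jordan triple homomorphisms. These can then be split into multiplicative and antimultiplicative parts, following Jacobson and Rickart [4].

Several related results have different hypotheses. Triple homomorphisms of complex rectangular matrix spaces are described through universal enveloping ternary rings of operators in [5, 6]. Arazy and Friedman [7] classified the isometries of rectangular Schatten classes into $C_p$ for $1\le p<\infty$, $p\ne2$. The later papers [8, 9] treat related preservers on square matrices.

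### What is new

The main contribution is the proof in Section 2. It finds one summand $qA$ or $qA^t$ by an explicit formula and splits it off, much as one proves the singular value decomposition.

There is no separate $2\times2$ or square case, no induction on $m$ or $n$, no tracking of multiplicities of singular values, and no Jordan or $C^*$-theory. The only tools are Lemma 2 below and the spectral theorem for Hermitian matrices. None of the results cited above is used.

Lemma 2 is folklore. Studying disjointness preservers through forms that vanish on orthogonal pairs is also a standard idea; see, for instance, the use of Goldstein's theorem in [10, Proposition 2.1]. Step 5 is the familiar Schur lemma argument. The new part is the choice of singular vectors and the construction of a summand from them, in Steps 1, 3 and 4.

Section 3, which is not needed for Theorem 1, carries the argument over to Hilbert spaces of any dimension.

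## 2. Proof of Theorem 1

We write $\langle z,z'\rangle=z^*z'$. The standard basis vectors of every $\mathbb F^k$ are denoted by $e_1,e_2,\dots$, and $E_{ij}=e_ie_j^*$.

**Lemma 2.** *Let $\beta$ be a map from $\mathbb F^k\times\mathbb F^k$ to a vector space, conjugate-linear in the first variable and linear in the second. If $\beta(z,z')=0$ whenever $z\perp z'$, then*

$$\beta(z,z')=\langle z,z'\rangle\,\beta(e_j,e_j)\qquad\text{for all } z,z' \text{ and } j.$$

*Proof.* For $i\ne j$ we have $\beta(e_i,e_j)=0$, and hence

$$\beta(e_i,e_i)-\beta(e_j,e_j)=\beta(e_i+e_j,\,e_i-e_j)=0.$$

Now expand $z$ and $z'$ in the standard basis. ∎

*Proof of Theorem 1.* Disjointness is preserved by transposition, tensoring with a fixed matrix, direct sums, and multiplication by fixed unitaries. So (c) implies (a), which clearly implies (b).

Assume (b). It suffices to prove the following.

**Claim.** *If $\Phi\neq0$, then there are $q>0$, unitaries $U,V$ and a linear map $\Psi$ such that*

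$$
\Phi(A)=U\big(qA\oplus\Psi(A)\big)V\ \text{ for all }A,
\quad\text{or}\quad
\Phi(A)=U\big(qA^t\oplus\Psi(A)\big)V\ \text{ for all }A.
$$

Here $\Psi(A)$ may have no rows or no columns. The map $\Psi$ inherits (b) and its values have fewer rows than those of $\Phi$, so we can apply the Claim repeatedly until the remainder is zero. A fixed permutation of rows and columns then gives (1).

**Step 1. Normalization.** Permuting the rows and columns of the argument affects neither (b) nor the Claim. The same is true of replacing $\Phi$ by the map $B\mapsto\Phi(B^t)$ on $M_{n,m}$. Put

$$a=\Phi(E_{11}),\qquad b=\Phi(E_{12}),\qquad c=\Phi(E_{21}),\qquad d=\Phi(E_{22}).$$

After a permutation, we may assume $a\ne0$.

Since $E_{12}$ and $E_{21}$ are disjoint, $bc^*=0$. Thus $(\ker c)^\perp\subseteq\ker b$, and so $\mathbb F^s=\ker b+\ker c$. Hence $a$ is nonzero on at least one of these two kernels. Transposing the argument fixes $a$ and interchanges $b$ and $c$, so we may assume that *$a$ is nonzero on $\ker b$*.

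**Step 2. Two identities.** Put $T(x,y)=\Phi(xy^*)$ for $x\in\mathbb F^m$ and $y\in\mathbb F^n$. This is linear in $x$ and conjugate-linear in $y$.

By (b), the matrices $T(x,y)$ and $T(x',y')$ are disjoint whenever $x\perp x'$ and $y\perp y'$. Fix one of these two orthogonal pairs and apply Lemma 2, with $j=2$, to the other pair of variables. This gives

$$
T(x,y)^*\,T(x',y')=\langle y',y\rangle\;T(x,e_2)^*\,T(x',e_2)\qquad\text{if }x\perp x', \tag{2}
$$

$$
T(x,y)\,T(x',y')^*=\langle x',x\rangle\;T(e_2,y)\,T(e_2,y')^*\qquad\text{if }y\perp y'. \tag{3}
$$

In particular, taking $x'=e_1$ and $y'=e_1$, we have for all $x,y$

$$
T(e_2,y)^*\,a=\langle e_1,y\rangle\, d^*b,\qquad
T(x,e_2)\,a^*=\langle e_1,x\rangle\, dc^*. \tag{4}
$$

**Step 3. A pair of singular vectors.** By (4), $c^*a=d^*b$ and $ba^*=dc^*$. Therefore

$$b\,a^*a=dc^*a=dd^*\,b,$$

so $\ker b$ is invariant under the positive semidefinite matrix $a^*a$. By Step 1, $a^*a$ is nonzero on $\ker b$. Hence it has a unit eigenvector $v\in\ker b$ with eigenvalue $q^2$ for some $q>0$.

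Put $u=av/q$, so that

$$av=qu,\qquad a^*u=qv,\qquad bv=0.$$

Applying the first identity in (4) to $v$ gives

$$T(e_2,y)^*u=0\qquad\text{for all }y. \tag{5}$$

In particular, $c^*u=0$. Applying the second identity in (4) to $u$ now gives

$$T(x,e_2)\,v=0\qquad\text{for all }x. \tag{6}$$

**Step 4. The summand generated by $u$ and $v$.** Define linear maps $X:\mathbb F^m\to\mathbb F^r$ and $Y:\mathbb F^n\to\mathbb F^s$ by

$$Xx=q^{-1}\,T(x,e_1)\,v,\qquad Yy=q^{-1}\,T(e_1,y)^*u.$$

Then $Xe_1=u$ and $Ye_1=v$.

By (2) and (6), $T(x,y)^*Xx'=0$ whenever $x\perp x'$. By (3) and (5), $T(x,y)Yy'=0$ whenever $y\perp y'$. Apply Lemma 2, with $j=1$, in the variables $(x,x')$ and $(y,y')$ respectively. For all $x,x',y,y'$ we obtain

$$
\begin{aligned}
T(x,y)^*Xx'&=\langle x,x'\rangle\,T(e_1,y)^*u=q\,\langle x,x'\rangle\,Yy,\\
T(x,y)\,Yy'&=\langle y,y'\rangle\,T(x,e_1)\,v=q\,\langle y,y'\rangle\,Xx.
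\end{aligned}
$$

These equations say that

$$
\Phi(A)^*X=q\,YA^*,\qquad \Phi(A)\,Y=q\,XA \tag{7}
$$

for $A=xy^*$. By additivity, (7) holds for every $A\in M_{m,n}$.

**Step 5. Splitting off the summand.** Computing $X^*\Phi(A)Y$ from each equation in (7) gives

$$X^*X\,A=A\,Y^*Y\qquad\text{for all }A.$$

Take $A=xe_1^*$ and apply both sides to $e_1$, to get $X^*Xx=\|v\|^2x=x$. Thus $X^*X=I_m$. Then $A=AY^*Y$ for all $A$, so $Y^*Y=I_n$.

Complete $X$ and $Y$ to unitary matrices $(X\ \ X_1)$ and $(Y\ \ Y_1)$. Since $X_1^*X=0$ and $Y^*Y_1=0$, the equations (7) give

$$
(X\ \ X_1)^*\,\Phi(A)\,(Y\ \ Y_1)=\begin{pmatrix}qA&0\\0&X_1^*\Phi(A)Y_1\end{pmatrix}.
$$

This proves the Claim, and with it Theorem 1. ∎

## 3. The same argument in infinite dimensions

Section 5 of [1] asks for an extension of Theorem 1 to operators on infinite-dimensional spaces. The proof above gives one for finite-rank operators between Hilbert spaces, with the polar decomposition replacing the singular vectors.

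Let $H,K,H',K'$ be Hilbert spaces over $\mathbb F$ with $\dim H,\dim K\ge2$. Write $B(K,H)$ for the bounded operators from $K$ to $H$, and $\mathcal F(K,H)$ for those of finite rank. The symbol $xy^*$ denotes the operator $z\mapsto\langle y,z\rangle x$. Transposes and conjugates are taken with respect to fixed orthonormal bases of $H$ and $K$.

**Theorem 3.** *Let $\Phi:\mathcal F(K,H)\to B(K',H')$ be a linear map, not assumed continuous, that sends disjoint pairs of rank-one operators to disjoint pairs. Then there are bounded positive injective operators $Q_1,Q_2$ on possibly zero Hilbert spaces $L_1,L_2$, and linear isometries*

$$X:(H\otimes L_1)\oplus(K\otimes L_2)\to H',\qquad Y:(K\otimes L_1)\oplus(H\otimes L_2)\to K',$$

*such that*

$$\Phi(A)=X\big((A\otimes Q_1)\oplus(A^t\otimes Q_2)\big)Y^*\qquad\text{for all }A\in\mathcal F(K,H).$$

*In particular, $\Phi$ is bounded and preserves disjointness.*

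*Proof.* Lemma 2 holds in any inner product space, with any unit vector in place of $e_j$: restrict $\beta$ to the span of the three vectors involved.

Suppose $\Phi\ne0$. Choose orthonormal pairs in $H$ and in $K$, both denoted $e_1,e_2$, such that $a=\Phi(e_1e_1^*)\neq0$. Steps 1 and 2 apply as before. (If the argument is transposed, the two pairs are interchanged and conjugated.) So we may assume that $a$ is nonzero on $\ker b$.

Let $a=w|a|$ be the polar decomposition. As in Step 3, $\ker b$ is invariant under $a^*a$, hence under $|a|$. Put

$$L=\overline{|a|(\ker b)}\subseteq\ker b,$$

and let $Q$ be the restriction of $|a|$ to $L$. Then $L\ne0$, and $Q:L\to L$ is positive and injective, so it has dense range. For $v\in L$,

$$av=wQv,\qquad a^*wv=Qv,\qquad bv=0.$$

The first identity in (4) gives $T(e_2,y)^*wQv=0$. By density, (5) holds for all $u\in wL$. The second identity in (4), applied to $wv$, then gives $T(x,e_2)Qv=0$. By density, (6) holds for all $v\in L$.

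On the algebraic tensor products of $H$ and $K$ with $L$, define

$$X_0(x\otimes v)=T(x,e_1)v,\qquad Y_0(y\otimes v)=T(e_1,y)^*wv.$$

The argument of Step 4 gives

$$
\begin{aligned}
T(x,y)^*X_0(x'\otimes v)&=\langle x,x'\rangle\,T(e_1,y)^*av=\langle x,x'\rangle\,Y_0(y\otimes Qv),\\
T(x,y)\,Y_0(y'\otimes v)&=\langle y,y'\rangle\,T(x,e_1)a^*wv=\langle y,y'\rangle\,X_0(x\otimes Qv).
\end{aligned} \tag{8}
$$

Let $v'\in L$. Put $y=e_1$ in the first line and take the inner product with $v'$. Put $x=e_1$ in the second line and take the inner product with $wv'$. This yields

$$
\begin{aligned}
\langle X_0(x\otimes v'),X_0(x'\otimes v)\rangle&=\langle x\otimes Qv',\,x'\otimes Qv\rangle,\\
\langle Y_0(y\otimes v'),Y_0(y'\otimes v)\rangle&=\langle y\otimes Qv',\,y'\otimes Qv\rangle.
\end{aligned}
$$

Since $Q$ has dense range, there are isometries $\tilde X:H\otimes L\to H'$ and $\tilde Y:K\otimes L\to K'$ with

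$$\tilde X(x\otimes Qv)=X_0(x\otimes v),\qquad \tilde Y(y\otimes Qv)=Y_0(y\otimes v).$$

By (8), density and additivity,

$$\Phi(A)^*\tilde X=\tilde Y(A\otimes Q)^*,\qquad \Phi(A)\tilde Y=\tilde X(A\otimes Q)\qquad\text{for all }A. \tag{9}$$

It remains to exhaust $\Phi$. Call a pair of closed subspaces $M\subseteq K'$, $N\subseteq H'$ *reducing* if $\Phi(A)M\subseteq N$ and $\Phi(A)^*N\subseteq M$ for all $A$. Call a nonzero reducing pair *standard* if the restricted map is unitarily equivalent to $A\mapsto A\otimes Q$ or to $A\mapsto A^t\otimes Q$, with $Q$ bounded, positive and injective. By (9), every nonzero map satisfying the hypothesis has a standard pair.

By Zorn's lemma, choose a maximal family of standard pairs $(M_i,N_i)$ with the $M_i$ mutually orthogonal and the $N_i$ mutually orthogonal. The orthogonal complements of $\bigoplus M_i$ and $\bigoplus N_i$ form a reducing pair. The restriction of $\Phi$ to this pair satisfies the hypothesis, so it is zero by maximality.

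Finally, fix $A_0\in\mathcal F(K,H)$ of norm one. Every $Q$ occurring in the family has norm at most $\|\Phi(A_0)\|$. The direct sums of the operators $Q$ of each of the two types are therefore bounded, and they are the required $Q_1$ and $Q_2$. ∎

By density, the same formula describes the bounded disjointness preservers on the compact operators from $K$ to $H$, and the weak\*-continuous ones on $B(K,H)$. No claim is made about arbitrary preservers on $B(K,H)$ or on general JB\*-triples.
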